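\documentclass[11pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ein}{Ein}
\DeclareMathOperator{\li}{li}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\HH}{\mathscr H}
\newcommand{\UU}{\mathscr U}
\newcommand{\CC}{\mathscr C}
\newcommand{\MM}{\mathscr M}
\newcommand{\pmed}{p^{\mathrm{med}}_\nu}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Mean value of the logarithm of the middle prime factor:\\ the complete asymptotic expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We expand to every order the mean value of the logarithm of the middle prime factor of an integer, whether or not multiplicity is counted. The main term is a convergent series, with positive coefficients, in the powers $(\log x)^{\theta_m}$, where $\theta_m=\frac12(\sqrt{m^2+4}-m)$. Its first term is the one found by McNew, Pollack and Singha Roy. The second shows that the exponent $1/250$ in the error term of Rotg\'e and Tenenbaum can be raised to $0.2038\ldots$, and no further. Suitably truncated, the full expansion has a remainder $O(\exp\{-(\log x)^{3/8-\varepsilon}\})$.
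\end{abstract}
\renewcommand{\abstractname}{R\'esum\'e}
\begin{abstract}
La moyenne du logarithme du facteur premier m\'edian est d\'evelopp\'ee \`a tout ordre. Le terme principal est une s\'erie convergente, \`a coefficients positifs, en les puissances $(\log x)^{\theta_m}$. On en d\'eduit l'exposant optimal dans le terme d'erreur de Rotg\'e et Tenenbaum.
\end{abstract}

\section{Introduction and statement of results}

Let $\nu$ be one of the functions $\omega$ and $\Omega$, which count prime factors without and with multiplicity. List the prime factors of $n\geq2$ accordingly as $p_1(n)\leq\dots\leq p_{\nu(n)}(n)$, and put
\[
\pmed(n):=p_{\lceil\nu(n)/2\rceil}(n),\qquad \pmed(1):=1,\qquad S_\nu(x):=\sum_{n\leq x}\log\pmed(n).
\]
We reserve $p$ and $q$ for primes, and write $\gamma$ for Euler's constant, $\varphi$ for the golden ratio and $\log_k$ for the $k$-th iterated logarithm. With $s=1+\delta$ and $\sigma=\Re s$ throughout, define
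\[
g_q(s,z):=\begin{cases}(1-q^{-s})^z\{1+z/(q^s-1)\}&(\nu=\omega),\\ (1-q^{-s})^z(1-zq^{-s})^{-1}&(\nu=\Omega),\end{cases}
\]
and
\begin{equation}\label{defG}
G(\delta,z):=\{\delta\zeta(s)\}^z\prod_qg_q(s,z),\qquad \frac{G(\delta,z)}{1+\delta}=\sum_{j\geq0}h_j(z)\delta^j,\qquad \HH_\nu(z):=h_0(z)=\prod_qg_q(1,z).
\end{equation}

Let $A_\nu:=\varphi\e^{-\gamma}\HH_\nu(1/\varphi)/\{\sqrt5\,\Gamma(\varphi)\}$. McNew, Pollack and Singha Roy \cite[th.~2.6]{MPS} proved that $S_\Omega(x)\sim A_\Omega x(\log x)^{1/\varphi}$, with relative error $\ll(\log_3x)^{3/2}/\sqrt{\log_2x}$. The best estimate so far is due to Rotg\'e and Tenenbaum \cite[th.~1.1]{RT}: for both choices of $\nu$,
\begin{equation}\label{RT}
S_\nu(x)=A_\nu x(\log x)^{1/\varphi}\big\{1+O\big((\log x)^{-1/250}\big)\big\}.
\end{equation}

We show that this main term is the first of an infinite series. Let $\lambda(\xi)=\sum_{m\geq1}\lambda_m\xi^m$ be the formal solution of
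\begin{equation}\label{ode}
\xi\lambda'(\xi)=\lambda(\xi)\e^{\lambda(\xi)},\qquad\lambda_1=\e^{-\gamma},
\end{equation}
so that $\lambda_m\e^{m\gamma}=1,1,\frac54,\frac{31}{18},\dots$ for $m=1,2,3,4,\dots$ Put
\[
\theta_m:=\frac{\sqrt{m^2+4}-m}2,\qquad a_m:=\frac{\lambda_m(1+\theta_m)}{\sqrt{m^2+4}},\qquad A_{\nu,m}:=\frac{a_m\HH_\nu(\theta_m)}{\Gamma(1+\theta_m)}\qquad(m\geq1).
\]
The exponents $\theta_1=1/\varphi$, $\theta_2=\sqrt2-1,\dots$ decrease to $0$, and $A_{\nu,1}=A_\nu$.

\begin{theorem}\label{T1}
Let $\nu\in\{\omega,\Omega\}$. The numbers $A_{\nu,m}$ are positive and have a finite sum. There is a constant $B_\nu>0$ such that
\begin{equation}\label{main}
S_\nu(x)=x\sum_{m\geq1}A_{\nu,m}(\log x)^{\theta_m}-\frac{B_\nu x}{(\log x)^{1/\varphi^2}}+O\Big(\frac{x}{\sqrt{\log x}}\Big)\qquad(x\geq3).
\end{equation}
\end{theorem}

Hence, wherever the series is cut, the error is asymptotic to the first omitted term. In particular, the optimal exponent in \eqref{RT} is $\theta_1-\theta_2=\varphi-\sqrt2\approx0.20382$ in place of $1/250$. The coefficient of the second term is $A_{\nu,2}=\e^{-2\gamma}\HH_\nu(\sqrt2-1)/\{2\Gamma(\sqrt2)\}$.

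The expansion can be continued indefinitely. Call $\kappa\in(0,1]$ \emph{admissible} if, for some $c>0$,
\begin{equation}\label{PNT}
\pi(y)=\li(y)+O\big(y\e^{-c(\log y)^\kappa}\big)\qquad(y\geq2).
\end{equation}
By the Korobov--Vinogradov theorem, every $\kappa<\frac35$ is admissible. The recent preprint \cite{QRH} states that $\zeta(s)\neq0$ for $\sigma>\frac78$, which makes $\kappa=1$ admissible. We keep $\kappa$ as a parameter, so that our theorems do not depend on that work. Define
\begin{equation}\label{defP}
P_j(L):=\sum_{m\geq1}\frac{a_mh_j(\theta_m)}{\Gamma(\theta_m+1-j)}\e^{\theta_mL}\qquad(j\geq0).
\end{equation}
The series in \eqref{main} is $P_0(\log_2x)$.

\begin{theorem}\label{T2}
Let $\nu\in\{\omega,\Omega\}$ and let $Q_j$ $(j\geq0)$ be the entire functions defined in \eqref{defQ} below. For each admissible $\kappa$ there is a constant $C$ such that, uniformly for $x\geq3$ and integers $N\geq1$,
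\begin{equation}\label{full}
S_\nu(x)=x\sum_{0\leq j<N}\bigg\{\frac{P_j(\log_2x)}{(\log x)^j}+\frac{Q_j(\log_2x)}{(\log x)^{j+1}}\bigg\}+O\bigg(x(\log x)^{1/\varphi}\Big(\frac{CN^{1+1/\kappa}}{\log x}\Big)^N\bigg).
\end{equation}
\end{theorem}

When $N$ is a small constant multiple of $(\log x)^{\kappa/(1+\kappa)}$, the remainder is $\ll x\exp\{-c(\log x)^{\kappa/(1+\kappa)}\}$. For $\kappa<\frac35$ this gives $x\exp\{-(\log x)^{3/8-\varepsilon}\}$, the precision of Tenenbaum's formula for the smallest prime factor \cite[cor.~4]{TenEK}. For $\kappa=1$ it gives $x\e^{-c\sqrt{\log x}}$. We make no claim that these two bounds are optimal.

The functions $Q_j$ come from the remainder in Mertens' formula. Unlike the $P_j$, they behave differently in the two cases.

\begin{theorem}\label{T3}
Let $j\geq0$ be fixed and let $L\to\infty$.

{\rm(i)} If $\nu=\Omega$, there are polynomials $\beta_{j,q}$ of degree at most $j$ such that, for each fixed $M\geq2$,
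\begin{equation}\label{QOmega}
Q_j(L)=\sum_{q\leq M}\beta_{j,q}(L)\e^{L/q}+O\big(\e^{L/M}\big).
\end{equation}
The constants $\beta_{0,q}$ satisfy $|\beta_{0,q}|\geq q^{\{1+o(1)\}q}$ as $q\to\infty$. In particular, $\sum_q\beta_{0,q}\e^{L/q}$ diverges for every $L$.

{\rm(ii)} If $\nu=\omega$ and $\kappa$ is admissible, then
\begin{equation}\label{Qomega}
|Q_j(L)|\leq\e^{\{1+o(1)\}\sqrt{(2/\kappa)L\log L}},\qquad -Q_0(L)\geq\e^{\{1+o(1)\}\sqrt{2L\log L}}.
\end{equation}
\end{theorem}

Thus powers of $\log x$ describe $S_\nu(x)$ to within $O(x/(\log x)^{1-\varepsilon})$ for every $\varepsilon>0$. For $\nu=\omega$, a term of another kind then appears:
\[
S_\omega(x)=xP_0(\log_2x)+\frac{xP_1(\log_2x)}{\log x}-\frac x{\log x}\e^{r(x)\sqrt{2\log_2x\log_3x}},\qquad 1+o(1)\leq r(x)\leq\frac1{\sqrt\kappa}+o(1).
\]
With $\kappa=1$ we get $r(x)\to1$. The last term then has the same shape as the estimate of De Koninck and Luca \cite{DKL} for $\sum_{n\leq x}1/p_\omega^{\mathrm{med}}(n)$.

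The proof of \eqref{RT} in \cite{RT} ends with a contour integral in which small and large prime factors carry the weights $1/z$ and $z$, and the main term is a residue at $z=\varphi$. We use the same weights, but introduce them at the start. We integrate over the threshold between small and large primes in the Dirichlet series, and only then apply the Selberg--Delange method \cite[ch.~II.5]{Ten}. This exposes a pole at each of the points $z=1/\theta_m$. Related sums with a fixed threshold are studied in \cite{Alladi,AM}. The comparison of a partial Euler product with an exponential integral is taken from the theory of friable integers \cite[ch.~III.5]{Ten}.

The letters $c$ and $C$ denote positive constants which may change from line to line. Like the implied constants, they depend at most on $\kappa$ and on parameters said to be fixed. We write
\[
X:=\log x,\qquad L:=\log_2x,\qquad\mu:=1+1/\kappa.
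\]

\section{Origin of the exponents}

Let $\nu(n,t)$ be the number of indices $r$ with $p_r(n)\leq\e^t$. For complex $u$, $v$, and with $0^0:=1$, put
\[
f(n;u,v):=\int_0^\infty\big\{u^{\nu(n,t)}v^{\nu(n)-\nu(n,t)}-u^{\nu(n)}\big\}\dd t.
\]
The integrand vanishes for $t\geq\log n$.

\begin{lemma}\label{Lmed}
For all $n\geq1$, we have
\[
\log\pmed(n)=\frac1{2\pi i}\oint_{|z|=5/4}f(n;1/z,z)\frac{\dd z}{z(z-1)}.
\]
\end{lemma}
\begin{proof}
For $d\in\mathbb Z$, the integral $\frac1{2\pi i}\oint z^d\dd z/\{z(z-1)\}$ over this circle equals $1$ if $d\geq1$ and $0$ otherwise. So the term $z^{-\nu(n)}$ contributes nothing. The other term contributes $1$ exactly when $\nu(n)-2\nu(n,t)\geq1$, that is, when $t<\log\pmed(n)$.
\end{proof}

For $y\in\mathbb C\smallsetminus(-\infty,0]$, the exponential integral is given by
\begin{equation}\label{E1}
E_1(y)=\e^{-y}\int_0^\infty\frac{\e^{-r}}{y+r}\dd r=-\gamma-\log y+\Ein(y),\qquad\Ein(y):=\int_0^y\frac{1-\e^{-r}}r\dd r.
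\end{equation}
The function $\Ein$ is entire. Put
\[
J(w):=\int_0^\infty\big\{\e^{wE_1(t)}-1\big\}\dd t\qquad(\Re w<1).
\]
Integrals of this type occur in the work of Shepp and Lloyd on random permutations \cite{SL}. We evaluate $J$ through the inverse function of $E_1$, which is also studied in \cite{Pecina}.

\begin{lemma}\label{LJ}
We have $\lambda_m>0$ for all $m$, $\sum_{m\geq1}\lambda_m/m=1$, and
\begin{equation}\label{Jseries}
J(w)=\sum_{m\geq1}\frac{\lambda_mw}{m-w}\qquad(\Re w<1).
\end{equation}
\end{lemma}
\begin{proof}
Equation \eqref{ode} says that, for $m\geq2$, $(m-1)\lambda_m$ is the coefficient of $\xi^m$ in $\sum_{k\geq2}\lambda(\xi)^k/(k-1)!$. This coefficient involves only $\lambda_1,\dots,\lambda_{m-1}$. By induction, the $\lambda_m$ are uniquely determined and positive.

The function $\xi(t):=\e^{-E_1(t)}=t\e^{\gamma-\Ein(t)}$ is entire and maps $[0,\infty)$ onto $[0,1)$. We have $\xi'(t)=\xi(t)\e^{-t}/t>0$ for $t>0$, and $\xi'(0)=\e^\gamma$. Its inverse is therefore real-analytic on $[0,1)$ and satisfies \eqref{ode}, so its Taylor series at $0$ is $\lambda(\xi)$. Since the coefficients are positive, Pringsheim's theorem shows that this series converges, and represents the inverse, on all of $[0,1)$. The substitution $t=\lambda(\xi)$ now gives
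\[
\sum_{m\geq1}\frac{\lambda_m}m=\int_0^1\lambda(\xi)\frac{\dd\xi}\xi=\int_0^\infty\e^{-t}\dd t=1,\qquad J(w)=\int_0^1(\xi^{-w}-1)\lambda'(\xi)\dd\xi.
\]
We may integrate the last expression term by term, because $\int_0^1|\xi^{-w}-1|m\xi^{m-1}\dd\xi\ll_w1/m$. This yields \eqref{Jseries}.
\end{proof}

It follows that $a_m>0$ and $\sum_ma_m\leq\varphi$.

\begin{lemma}\label{Lres}
If $\Phi$ is holomorphic in a neighbourhood of the disc $|u|\leq\frac45$, then
\[
\frac1{2\pi i}\oint_{|z|=5/4}J(z-1/z)\Phi(1/z)\frac{\dd z}{z(z-1)}=\sum_{m\geq1}a_m\Phi(\theta_m).
\]
\end{lemma}
\begin{proof}
On the circle we have $\Re(z-1/z)\leq\frac9{20}$, so \eqref{Jseries} converges uniformly. With $u=1/z$, the left-hand side becomes
\[
\sum_{m\geq1}\frac{\lambda_m}{2\pi i}\oint_{|u|=4/5}\frac{(1+u)\Phi(u)}{u^2+mu-1}\dd u.
\]
The zeros of the denominator are $\theta_m$ and $-1/\theta_m$. Only the first lies inside the circle, and the derivative there is $\sqrt{m^2+4}$.
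\end{proof}

\section{A mean value in two parameters}

We now estimate the summatory function of $f(n;u,v)$. Put
\[
w:=v-u,\qquad\UU:=\big\{(u,v)\in\mathbb C^2:|u|\leq\tfrac54,\ |v|\leq\tfrac54,\ \Re w\leq\tfrac12\big\},
\]
and note that $(1/z,z)\in\UU$ for $\frac45\leq|z|\leq\frac54$. For $t>0$, define
\begin{equation}\label{defPi}
\begin{aligned}
\Pi(\delta,t)&:=\{\delta\zeta(s)\}^v\prod_{q\leq\e^t}g_q(s,u)(1-q^{-s})^w\prod_{q>\e^t}g_q(s,v),\\
\Pi^*(\delta,t)&:=G(\delta,u)(\e^\gamma t)^{-w}\e^{w\Ein(\delta t)}.
\end{aligned}
\end{equation}
For $\Re\delta>0$ and $(u,v)\in\UU$, Euler products and \eqref{E1} give
\begin{equation}\label{series}
\begin{gathered}
\sum_{n\geq1}\frac{u^{\nu(n)}}{n^s}=\delta^{-u}G(\delta,u),\qquad\sum_{n\geq1}\frac{u^{\nu(n,t)}v^{\nu(n)-\nu(n,t)}}{n^s}=\delta^{-v}\Pi(\delta,t),\\
\delta^{-v}\Pi^*(\delta,t)=\delta^{-u}G(\delta,u)\e^{wE_1(\delta t)}.
\end{gathered}
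\end{equation}
Finally, put
\begin{equation}\label{defb}
K(\delta,t):=\frac{\Pi(\delta,t)-\Pi^*(\delta,t)}{1+\delta}=\sum_{j\geq0}k_j(t)\delta^j,\qquad b_j(u,v):=\int_0^\infty k_j(t)\dd t.
\end{equation}

\subsection{Comparison of the Euler products}

Expanding the logarithms, we have
\begin{equation}\label{logg}
\log g_q(s,z)\ll(1+|z|^2)q^{-2\sigma}\qquad\big(\sigma\geq\tfrac34,\ |z|\leq\tfrac34(q^\sigma-1)\big).
\end{equation}
Since $2^{3/4}>\frac54$, the product of $g_q(s,z)$ over any set of primes is holomorphic and uniformly bounded for $\sigma\geq\frac34$, $|z|\leq\frac54$. In particular,
\begin{equation}\label{hj}
h_j(z)\ll4^j\qquad(j\geq0,\ |z|\leq\tfrac54).
\end{equation}
The functions $h_j$ are entire if $\nu=\omega$. If $\nu=\Omega$, they are meromorphic, with poles only at the primes, of order at most $j+1$.

Put $\varrho_t:=1/\{20(1+t)\}$ and
\[
\Delta(\delta,t):=\sum_{q\leq\e^t}\log\frac1{1-q^{-s}}-\log\{\delta\zeta(s)\}-\gamma-\log t+\Ein(\delta t).
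\]

\begin{lemma}\label{LDelta}
Let $t\geq1$, and assume that $\Re\delta>0$ or $|\delta|\leq\varrho_t$. Then
\begin{equation}\label{Delta}
\Delta(\delta,t)\ll|s|\e^{-ct^\kappa}.
\end{equation}
If moreover $U\geq1$, $|u|\leq U$, $|v|\leq U$ and $t\geq\log(4U)$, then
\begin{equation}\label{ratio}
\Pi(\delta,t)=\Pi^*(\delta,t)\e^{-w\Delta(\delta,t)+R(\delta,t)},\qquad R(\delta,t):=\sum_{q>\e^t}\log\frac{g_q(s,v)}{g_q(s,u)}\ll U^2\e^{-t}.
\end{equation}
\end{lemma}
\begin{proof}
For $\Re\delta>0$, we have
\[
\Delta(\delta,t)=E_1(\delta t)-\sum_{q>\e^t}\log\frac1{1-q^{-s}}=\int_{\e^t}^\infty y^{-s}\dd\{\li(y)-\pi(y)\}+O(\e^{-t}),
\]
and \eqref{Delta} follows from \eqref{PNT} by partial integration. In particular, $\Delta(\delta,t)\ll\e^{-ct^\kappa}$ on the disc $|\delta-\varrho_t|\leq\varrho_t$. On the disc $|\delta|\leq5\varrho_t$, the function $\Delta(\delta,t)$ is holomorphic and $\ll\log(2t)$, because $|q^{-s}|\leq\e^{1/4}/q$ for $q\leq\e^t$. Apply Hadamard's three circles theorem with centre $\varrho_t$ and radii $\varrho_t$, $2\varrho_t$, $4\varrho_t$. The middle disc contains the disc $|\delta|\leq\varrho_t$, so \eqref{Delta} holds there with a smaller $c$.

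The identity in \eqref{ratio} follows from \eqref{defPi}. The bound for $R$ follows from \eqref{logg}, since $q^\sigma\geq\e^{t-1/20}\geq3U$ for $q>\e^t$ and $\sum_{q>\e^t}q^{-2\sigma}\ll\e^{-t}$.
\end{proof}

\begin{lemma}\label{LK}
Uniformly for $(u,v)\in\UU$ and $j\geq0$, the integral in \eqref{defb} converges and
\begin{equation}\label{bj}
b_j(u,v)\ll\{C(j+1)^{1/\kappa}\}^j.
\end{equation}
If $\eta>0$ is a small enough constant, then for $T\geq1$, $1\leq N\leq T^\kappa$ and $|\delta|\leq\eta/T$ we have
\begin{equation}\label{taylor}
\int_0^TK(\delta,t)\dd t=\sum_{j<N}b_j(u,v)\delta^j+O\big((CN^{1/\kappa}|\delta|)^N+\e^{-cT^\kappa}\big).
\end{equation}
\end{lemma}
\begin{proof}
For $t>0$ and $|\delta|\leq\varrho_t$, we have
\[
K(\delta,t)\ll M(t):=t^{-1/2}\e^{-ct^\kappa}.
\]
Indeed, if $t\leq2$, then $\Pi\ll1$ and $\Pi^*\ll t^{-\Re w}\ll t^{-1/2}$. If $t>2$, then $\Pi^*\ll t^{5/2}$, and we apply Lemma \ref{LDelta} with $U=\frac54$. Cauchy's inequalities give
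\[
k_j(t)\ll M(t)\varrho_t^{-j},\qquad K(\delta,t)-\sum_{j<N}k_j(t)\delta^j\ll M(t)(|\delta|/\varrho_t)^N\quad(|\delta|\leq\tfrac12\varrho_t).
\]
If $\eta\leq\frac1{80}$, the last condition holds for all $t\leq T$. Since $\sup_{t>0}\varrho_t^{-j}\e^{-ct^\kappa/3}\ll\{C(j+1)^{1/\kappa}\}^j$, we have
\[
\int_y^\infty M(t)\varrho_t^{-j}\dd t\ll\{C(j+1)^{1/\kappa}\}^j\e^{-cy^\kappa/3}\qquad(y\geq0).
\]
The case $y=0$ gives \eqref{bj} and the first error term in \eqref{taylor}. The case $y=T$ shows that replacing $\int_0^Tk_j(t)\dd t$ by $b_j(u,v)$ costs $\ll\e^{-cT^\kappa/3}\sum_{j<N}(CN^{1/\kappa}|\delta|)^j$. This sum is bounded, because $N^{1/\kappa}|\delta|\leq\eta$.
\end{proof}

\subsection{The asymptotic formula}

\begin{proposition}\label{Prop}
Uniformly for $(u,v)\in\UU$, $x\geq3$ and $N\geq1$, we have
\begin{equation}\label{two}
\frac1x\sum_{n\leq x}f(n;u,v)=\sum_{j<N}\bigg\{\frac{J(w)h_j(u)X^{u-j}}{\Gamma(u+1-j)}+\frac{b_j(u,v)X^{v-1-j}}{\Gamma(v-j)}\bigg\}+O\bigg(X^2\Big(\frac{CN^\mu}X\Big)^N\bigg).
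\end{equation}
\end{proposition}
\begin{proof}
Let $\eta>0$ be a small constant and put
\[
Y:=X^{1/\mu},\qquad T:=X/Y,\qquad H:=\e^{\eta Y},
\]
so that $T^\kappa=Y\leq T$.

\smallskip\noindent\emph{Reductions.} We have
\begin{equation}\label{fbound}
|f(n;u,v)|\leq2(\tfrac54)^{\Omega(n)}\log n,
\end{equation}
so the left-hand side of \eqref{two} is $\ll X^{5/4}$. Also $J(w)\ll1$ by \eqref{Jseries}, and
\begin{equation}\label{gamma}
1/\Gamma(z-j)\ll\{C(j+1)\}^j\qquad(|z|\leq\tfrac94,\ j\geq0).
\end{equation}
By \eqref{hj} and \eqref{bj}, the term of index $j$ in \eqref{two} is therefore $\ll X^{5/4}(CN^\mu/X)^j$. For any constant $\varepsilon>0$, it follows that \eqref{two} is trivial when $N>\varepsilon Y$, provided its constant $C$ is large enough. So we may assume that $N\leq\varepsilon Y$, with $\varepsilon$ as small as we wish. In particular $x$ is large.

Errors of size $X^C\e^{-cY}$ are acceptable in \eqref{two}. Indeed, $\e^{-y}\leq(A/y)^A$ for all $A,y>0$, whence $\e^{-cY/2}\leq(2\mu N/cY)^{\mu N}=(CN^\mu/X)^N$.

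\smallskip\noindent\emph{Truncation.} The identity $\int_0^\infty\{\e^{wE_1(\delta t)}-1\}\dd t=J(w)/\delta$ holds for $\delta>0$, hence for $\Re\delta>0$ by analytic continuation. By \eqref{series} and absolute convergence, we obtain
\begin{equation}\label{dirichlet}
\frac1s\sum_{n\geq1}\frac{f(n;u,v)}{n^s}=\frac{J(w)G(\delta,u)}{(1+\delta)\delta^{1+u}}+\delta^{-v}\int_0^\infty K(\delta,t)\dd t\qquad(\Re\delta>0).
\end{equation}
Apply the effective Perron formula \cite[ch.~II.2]{Ten} on the segment $\Re\delta=1/X$, $|\Im\delta|\leq H$. After division by $x$, its error term is
\[
\ll\sum_{n\geq1}\frac{|f(n;u,v)|}{n^{1+1/X}(1+H|\log(x/n)|)}\ll\frac{X^C}{\sqrt H}.
\]
Here we used the Cauchy--Schwarz inequality and the bounds
\[
\sum_{n\geq1}\frac{|f(n;u,v)|^2}{n^{1+1/X}}\ll X^C,\qquad\sum_{n\geq1}\frac1{n^{1+1/X}(1+H|\log(x/n)|)^2}\ll\frac XH,
\]
the first of which follows from \eqref{fbound} since $(\frac54)^2<2$.

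On this segment, $\delta^{-v}\Pi(\delta,t)\ll X^{5/4}$ by \eqref{series}. For $t\geq T$ we also have $|s|\ll\e^{\eta t^\kappa}$. If $\eta$ is small, Lemma \ref{LDelta} then gives $\delta^{-v}K(\delta,t)\ll X^{5/4}\e^{-ct^\kappa}/|s|$. Let $D_T(\delta)$ be the right-hand side of \eqref{dirichlet} with the integral restricted to $t\leq T$. We have shown that
\begin{equation}\label{perron}
\frac1x\sum_{n\leq x}f(n;u,v)=\frac1{2\pi i}\int_{1/X-iH}^{1/X+iH}D_T(\delta)\e^{\delta X}\dd\delta+O\big(X^C\e^{-cY}\big).
\end{equation}

\smallskip\noindent\emph{Moving the contour.} Recall that $\zeta(s)\neq0$ for $\sigma\geq1-c/\log(|\Im s|+2)$, and that $|\log\zeta(s)|\leq\log_2|\Im s|+O(1)$ in this region when $|\Im s|\geq3$ \cite[ch.~II.3]{Ten}. Consider the set
\[
-\eta/T\leq\Re\delta\leq1/X,\qquad|\Im\delta|\leq H,\qquad|\delta|\geq1/X,
\]
cut along the negative real axis. Since $\log H\leq\eta T$, it lies in the zero-free region. On this set $D_T$ is holomorphic and $\log\zeta(s)\ll\log X$. For $t\leq T$ we have $\sum_{q\leq\e^t}q^{-\sigma}\ll\log X$, so that
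\[
\delta^{-u}G(\delta,u)\ll X^C,\qquad\delta^{-v}\Pi(\delta,t)\ll X^C.
\]
Moreover $\Re(\delta t)\geq-1$. Using the first expression in \eqref{E1} when $|\delta t|\geq2$ and the second otherwise, we get $\e^{wE_1(\delta t)}\ll1+|\delta t|^{-1/2}$. Hence $D_T(\delta)\ll X^C/|s|$.

Let $\CC$ be the truncated Hankel contour which runs from $-\eta/T$ to $-1/X$ below the cut, around the circle $|\delta|=1/X$, and back to $-\eta/T$ above the cut. By Cauchy's theorem we may replace the segment in \eqref{perron} by $\CC$. The horizontal sides and the left side of the rectangle contribute $\ll X^C(1/H+\e^{-\eta X/T})\ll X^C\e^{-\eta Y}$.

\smallskip\noindent\emph{Hankel integrals.} For $|z|\leq\frac94$ and $j\geq0$, the substitution $y=\delta X$ and Hankel's formula give
\begin{align}
\frac1{2\pi i}\int_\CC\delta^{j-z}\e^{\delta X}\dd\delta&=X^{z-j-1}\Big\{\frac1{\Gamma(z-j)}+O\big(2^j(j+3)!\,\e^{-\eta Y/2}\big)\Big\},\label{hankel}\\
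\int_\CC\big|\delta^{j-z}\e^{\delta X}\dd\delta\big|&\ll(j+3)!\,X^{\Re z-j-1}.\label{hankelabs}
\end{align}
On $\CC$, insert \eqref{taylor} and the expansion $G(\delta,u)/(1+\delta)=\sum_{j<N}h_j(u)\delta^j+O((4|\delta|)^N)$. Formula \eqref{hankel}, with $z=1+u$ and $z=v$, produces the main terms of \eqref{two}. Its error terms add up to
\[
\ll X^{5/4}\e^{-\eta Y/2}\sum_{j<N}(CN^\mu/X)^j\ll X^{5/4}\e^{-\eta Y/2},
\]
since $N^\mu/X\leq\varepsilon^\mu$. By \eqref{hankelabs}, the remainders of the two expansions contribute $\ll X^{5/4}\{(CN^\mu/X)^N+\e^{-cY}\}$. This completes the proof.
\end{proof}

As a check, take $(u,v)=(1,0)$. Then $-f(n;1,0)$ is the logarithm of the largest prime factor of $n$, and only two terms of \eqref{two} survive. We recover the classical mean value $-J(-1)(\log x+\gamma-1)$, where $-J(-1)$ is the Golomb--Dickman constant; compare \cite{dB}.

\section{Proofs of Theorems \ref{T1} and \ref{T2}}

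\noindent\emph{The complete expansion.} Put $b_j(z):=b_j(1/z,z)$ and
\begin{equation}\label{defQ}
Q_j(L):=\frac1{2\pi i}\oint_{|z|=5/4}\frac{b_j(z)\e^{Lz}}{\Gamma(z-j)}\,\frac{\dd z}{z(z-1)}.
\end{equation}
These functions are entire, real on the real axis, and independent of $\kappa$. By \eqref{hj}, \eqref{bj} and \eqref{gamma}, we have, uniformly in $j$,
\begin{equation}\label{PQ}
P_j(L)\ll\{C(j+1)\}^jX^{1/\varphi},\qquad Q_j(L)\ll\{C(j+1)^\mu\}^jX^{5/4}.
\end{equation}
Sum the identity of Lemma \ref{Lmed} over $n\leq x$, and insert Proposition \ref{Prop} with $(u,v)=(1/z,z)$ and with $N+2$ in place of $N$. By Lemma \ref{Lres}, applied to $\Phi(u)=h_j(u)X^u/\Gamma(u+1-j)$, we get
\[
\frac{S_\nu(x)}x=\sum_{j<N+2}\Big\{\frac{P_j(L)}{X^j}+\frac{Q_j(L)}{X^{j+1}}\Big\}+O\big((CN^\mu/X)^N\big).
\]
By \eqref{PQ}, the terms $j=N$ and $j=N+1$ are absorbed by the error term of \eqref{full}. This proves Theorem \ref{T2}.

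\medskip\noindent\emph{Upper bounds for the $Q_j$.} We shall shrink the circle in \eqref{defQ}.

\begin{lemma}\label{Lcont}
Let $j$ be fixed. The function $b_j(z)$ extends meromorphically to $0<|z|<\frac32$ and vanishes at $z=1$. Its only possible poles are simple poles at $-\theta_1,\dots,-\theta_{j+1}$ and, if $\nu=\Omega$, poles of order at most $j+1$ at the points $1/q$. If $\nu=\omega$ and $U$ is large, then
\begin{equation}\label{growth}
b_j(z)\ll\exp\big\{(U\log U)/\kappa+CU\log_2U\big\}\qquad(|z|=1/U).
\end{equation}
\end{lemma}
\begin{proof}
We have $b_j(1)=0$ because $\Pi=\Pi^*$ when $u=v$. Let $U$ be large, $t_1:=U/2$, $u=1/z$ and $v=z$. Let $e_r(w)$ be the coefficient of $y^r$ in $\e^{w\Ein(y)}$, a polynomial in $w$. For $\frac45\leq|z|\leq\frac54$, we split the integral in \eqref{defb} at $t_1$ and integrate the term $\Pi^*$ explicitly on $[0,t_1]$. This gives
\begin{equation}\label{split}
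b_j(z)=\int_0^{t_1}[\delta^j]\frac{\Pi(\delta,t)}{1+\delta}\dd t+\sum_{0\leq r\leq j}h_{j-r}(u)\bigg\{\int_{t_1}^\infty[\delta^r]W(\delta,t)\dd t-\frac{e_r(w)\e^{-\gamma w}t_1^{r+1-w}}{r+1-w}\bigg\},
\end{equation}
where $[\delta^r]$ denotes a Taylor coefficient and, by \eqref{ratio},
\[
W(\delta,t):=(\e^\gamma t)^{-w}\e^{w\Ein(\delta t)}\big\{\e^{-w\Delta(\delta,t)+R(\delta,t)}-1\big\}.
\]
Now let $1/U\leq|z|<\frac32$, $t\geq t_1$ and $|\delta|\leq\varrho_t$. Then $|w|\leq U+2\ll t$. By Lemma \ref{LDelta}, $W$ is holomorphic in $(\delta,z)$ and $\ll(Ct)^{U+2}\e^{-ct^\kappa}$. So the integrals over $[t_1,\infty)$ in \eqref{split} are holomorphic in $z$, and they are $\ll\exp\{(U\log U)/\kappa+CU\}$.

The first integral in \eqref{split} involves $u$ only through finitely many Euler factors. Like the $h_{j-r}(u)$, it is holomorphic except, when $\nu=\Omega$, for poles of order at most $j+1$ at the points $u=q$. Finally, the equation $w=r+1$ has the roots $z=-\theta_{r+1}$ and $z=1/\theta_{r+1}>\frac32$. As $U$ is arbitrary, this proves the first assertions.

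Let $\nu=\omega$ and $|u|=U$. For $t\leq t_1$ and $|\delta|\leq\varrho_{t_1}$, we have
\[
\Pi(\delta,t)\ll U^C\exp\bigg\{U\sum_{q\leq\e^{t_1}}\frac1{q^\sigma-1}\bigg\}\ll\e^{U\log U+CU},
\]
because $q^{1-\sigma}=1+O((\log q)/t_1)$ in this sum. For $|\delta|\leq1/U$, we use $|g_q(s,u)|\leq\e^{CU/q}$ when $q\leq U^2$, and \eqref{logg} when $q>U^2$. This gives $G(\delta,u)\ll\e^{CU\log_2U}$, and hence $h_r(u)\ll\e^{CU\log_2U}$ for $r\leq j$. Now \eqref{growth} follows from \eqref{split} and Cauchy's inequalities.
\end{proof}

The integrand of \eqref{defQ} is thus regular at $z=1$, and its residues at the points $-\theta_m$ are $O(1)$ for $L\geq0$. If $\nu=\Omega$, we move the contour to a circle of radius slightly less than $1/M$. The residues at the points $1/q$ give \eqref{QOmega}. If $\nu=\omega$, we move it to $|z|=1/U$ with $U:=\sqrt{2\kappa L/\log L}$. Then \eqref{growth} gives the first bound in \eqref{Qomega}. In both cases, $Q_0(L)\ll\e^{L/2}=\sqrt X$.

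\medskip\noindent\emph{The leading terms.} For $0\leq z\leq1$, the function $\HH_\nu(z)$ is positive and bounded. So the $A_{\nu,m}$ are positive and summable, by Lemma \ref{LJ}. Apply Theorem \ref{T2} with $N=2$. We have $Q_0(L)/X\ll X^{-1/2}$, and $Q_1(L)/X^2\ll X^{-3/4}$ by \eqref{PQ}. Since $\theta_2<\frac12$, the terms $m\geq2$ of $P_1(L)/X$ also contribute $O(X^{-1/2})$. As $1-\theta_1=1/\varphi^2$, we obtain \eqref{main} with
\[
B_\nu:=-a_1h_1(\theta_1)/\Gamma(\theta_1).
\]
Logarithmic differentiation of \eqref{defG} gives
\[
\frac{h_1(z)}{\HH_\nu(z)}=\gamma z-1+z(1-z)\sum_q\frac{\log q}{q-1}\times\begin{cases}-1/(q-1+z)&(\nu=\omega),\\ 1/(q-z)&(\nu=\Omega).\end{cases}
\]
Since $\sum_q(\log q)/(q-1)^2<\frac32$, this is at most $\gamma-1+\frac38<0$ for $0<z<1$. Hence $B_\nu>0$, and Theorem \ref{T1} is proved.\qed

\section{Proof of Theorem \ref{T3}}

Only the two lower bounds remain, and for these we take $\kappa=\frac12$. Put
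\[
\Delta(t):=\Delta(0,t)=\sum_{q\leq\e^t}\log\frac1{1-1/q}-\gamma-\log t,\qquad\Delta_1(t):=\Delta(t)-\tfrac12E_1(t/2).
\]
Both functions are $\ll\log(2/t)$ for $t\leq1$ and $\ll\e^{-c\sqrt t}$ for $t\geq1$. The positive term $\frac12E_1(t/2)$ is the bias caused by the squares of primes. We first show that it dominates the high moments of $\Delta$. Convexity will then dispose of the terms that are non-linear in $\Delta$.

In this section $U$ is large, and
\[
u:=1/z,\qquad\alpha:=-w=u-1/u,\qquad t_1:=U/2,\qquad t_2:=U^3.
\]
For $|u|=U$ we have $\Re\alpha\leq U$, and \eqref{split} with $j=0$ yields
\begin{equation}\label{b0}
b_0(z)=\int_0^{t_1}\Pi(0,t)\dd t+\HH_\nu(u)\e^{\gamma\alpha}\bigg\{\int_{t_1}^{t_2}t^\alpha\big(\e^{\alpha\Delta(t)}-1\big)\dd t+O\big((\tfrac35U)^U\big)\bigg\}.
\end{equation}
Indeed, inside the braces, the explicit term of \eqref{split} is $\ll(U/2)^U$, the removal of $R(0,t)$ costs $\ll U^2\Gamma(U+1)$, and the range $t>t_2$ contributes $O(1)$.

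\subsection{Moments of the Mertens remainder}

\begin{lemma}\label{Lmom}
Uniformly for complex $\alpha$ with $\Re\alpha\leq U$, we have
\[
\int_{t_1}^{t_2}t^\alpha\Delta_1(t)\dd t\ll(\tfrac35U)^U\e^{2|\Im\alpha|}.
\]
\end{lemma}
\begin{proof}
The integral is bounded if $\Re\alpha\leq1$, so assume that $\Re\alpha>1$. We may extend it to $(0,\infty)$, at a cost $\ll(U/2)^U$. For $\Re\delta>0$, let $D(\delta):=\int_0^\infty\e^{-\delta t}\Delta_1(t)\dd t$. A direct computation gives
\begin{align*}
\delta D(\delta)&=\sum_qq^{-\delta}\log\frac1{1-1/q}+\log\delta-\tfrac12\log(1+2\delta)\\
&=\log\{(s-1)\zeta(s)\}-\tfrac12\log\{(2s-1)\zeta(2s)\}\\
&\qquad+\sum_q\Big\{q^{-\delta}\log\frac1{1-1/q}+\log(1-q^{-s})-\tfrac12\log(1-q^{-2s})\Big\}.
\end{align*}
The general term of the last series is $\ll q^{-1-\sigma}+q^{-3\sigma}$. Also $\zeta$ has no zero with positive real part and imaginary part in $[-2,2]$. Finally $D(\delta)$ stays bounded as $\delta\to0+$. Hence $D$ is holomorphic for $\Re\delta>-\frac23$, $|\Im\delta|<1$. By Cauchy's inequality on circles of radius $\frac58$, and by the bound $t\Delta_1(t)\ll1$, we obtain for $n\geq1$
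\[
D^{(n)}(\delta)\ll n!\,(\tfrac85)^n\quad(0\leq\delta\leq1),\qquad D^{(n)}(\delta)\ll(n-1)!\,\delta^{-n}\quad(\delta\geq1).
\]
Take $n:=\lfloor\Re\alpha\rfloor+2\geq3$ and $y:=n-\alpha$, so that $1<\Re y\leq2$. Writing $t^{-y}=\Gamma(y)^{-1}\int_0^\infty\delta^{y-1}\e^{-\delta t}\dd\delta$, we get
\[
\int_0^\infty t^\alpha\Delta_1(t)\dd t=\frac{(-1)^n}{\Gamma(y)}\int_0^\infty\delta^{y-1}D^{(n)}(\delta)\dd\delta\ll n!\,(\tfrac85)^n\e^{\pi|\Im\alpha|/2}.
\]
The result follows from Stirling's formula, since $n\leq U+2$ and $8/(5\e)<\frac35$.
\end{proof}

\subsection{The case $\nu=\Omega$}

Let $q$ be a large prime and take $U=q$. By \eqref{defQ}, $\beta_{0,q}$ is the residue of $b_0(z)/\{(z-1)\Gamma(1+z)\}$ at $z=1/q$. The quotient
\[
\frac{\Pi(0,t)}{\HH_\Omega(u)}=\prod_{p\leq\e^t}\Big(1-\frac1p\Big)^w\prod_{p>\e^t}g_p(1,z)\Big(1-\frac1p\Big)^{-u}\Big(1-\frac up\Big)
\]
is holomorphic at $u=q$. Its value there is zero if $\e^t<q$, and positive otherwise. Divide \eqref{b0} by $\HH_\Omega(u)$ and let $u\to q$. Since $\e^y-1\geq y$ for real $y$, Lemma \ref{Lmom} gives, with $\alpha=q-1/q$,
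\[
\lim_{u\to q}\frac{b_0(1/u)}{\HH_\Omega(u)}\geq\alpha\e^{\gamma\alpha}\bigg\{\frac12\int_{t_1}^{t_2}t^\alpha E_1(t/2)\dd t+O\big((\tfrac35q)^q\big)\bigg\}\gg\Big(\frac{2q}{\e}\Big)^q.
\]
In the last step we kept only the range $2q\leq t\leq2q+1$, where $E_1(t/2)\gg\e^{-q}/q$, and used $2/\e>\frac35$.

The residue of $\HH_\Omega(1/z)$ at $z=1/q$ is $q^{-1}(1-1/q)^q\prod_{p\neq q}g_p(1,q)$. We have $g_p(1,q)\geq1$ for $p>q$, and $|g_p(1,q)|\geq(1-1/p)^q/q$ for $p<q$. So this residue has modulus at least $\e^{-Cq\log_2q}$. Therefore $|\beta_{0,q}|\geq\e^{q\log q-Cq\log_2q}$, as required.

\subsection{The case $\nu=\omega$}

Write $\HH:=\HH_\omega$. For $u=V\e^{i\vartheta}$ with $V$ large, we have
\begin{equation}\label{Hbounds}
\log\HH(u)\ll V\log_2V\quad(|\vartheta|\leq\tfrac12\pi),\qquad\HH(u)\ll\HH(V)\e^{2(1-\cos\vartheta)V\log_2V}\quad(|\vartheta|\leq\pi).
\end{equation}
Indeed, by \eqref{logg}, the primes $q>V^2$ contribute $O(1)$ to the logarithm of the product. For $q\leq V^2$, we use $\log g_q(1,u)\ll V/q$ in the first case, and $|g_q(1,u)|\leq g_q(1,V)(1-1/q)^{-V(1-\cos\vartheta)}$ in the second.

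For real $\ell$, put
\[
\Lambda(\ell):=\frac1{2\pi i}\oint\frac{\HH(u)\e^{\alpha\ell+Lz}}{(1-z)\Gamma(1+z)}\dd z,
\]
the integral being taken over any circle $|z|=r$ with $0<r<1$. This function is real-valued.

\begin{lemma}\label{Lsaddle}
Let $L\to\infty$. Uniformly for $\frac14\log L\leq\ell\leq2\log L$, the equation
\begin{equation}\label{saddle}
\HH'(V)/\HH(V)+\ell=L/V^2
\end{equation}
has a solution $V\sim\sqrt{L/\ell}$. For any such solution, we have
\[
\Lambda^{(k)}(\ell)\sim\frac{V^{k-1}\HH(V)\e^{V\ell+L/V}}{\sqrt{4\pi V\ell}}\qquad(k=1,2).
\]
In particular, for large $L$, the function $\Lambda$ is increasing and convex on this interval.
\end{lemma}
\begin{proof}
By \eqref{Hbounds} and Cauchy's inequalities, $\HH'(V)/\HH(V)\ll\log_2V$, which is $o(\ell)$ for $V\asymp\sqrt{L/\ell}$. The intermediate value theorem then provides $V$. Integrate over $u=V\e^{i\vartheta}$, and let
\[
\e^{\chi(\vartheta)}:=\HH(u)\e^{\ell u+L/u}.
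\]
Since $\ell/V\to0$, we have
\[
\Lambda^{(k)}(\ell)=\frac1{2\pi}\int_{-\pi}^\pi\{1+o(1)\}u^{k-1}\e^{\chi(\vartheta)}\dd\vartheta.
\]
Equation \eqref{saddle} means that $\chi'(0)=0$. As $L/V\sim V\ell$, the bounds \eqref{Hbounds} give
\[
\chi''(\vartheta)=-2V\ell\{1+o(1)+O(|\vartheta|)\}\quad(|\vartheta|\leq1),\qquad\e^{\chi(\vartheta)-\chi(0)}\ll\e^{-(1-\cos\vartheta)V\ell}\quad(|\vartheta|\leq\pi).
\]
The result follows by dominated convergence after the substitution $\vartheta=y/\sqrt{V\ell}$.
\end{proof}

Put $\ell_t:=\gamma+\log t$. By the intermediate value theorem again, we can choose $U\sim\sqrt{2L/\log L}$ such that \eqref{saddle} holds with $V=U$ and $\ell=\ell_{2U}$. Then $L/U\sim U\log U$. Let $\MM:=\HH(U)\e^{\gamma U+L/U}$. By \eqref{Hbounds}, we have $\MM\geq1$ and
\begin{equation}\label{decay}
\HH(u)\e^{\gamma\alpha+Lz}\ll\MM\e^{-c\vartheta^2U\log U}\qquad(u=U\e^{i\vartheta},\ |\vartheta|\leq\pi).
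\end{equation}
For $|u|=U$ and $t\leq t_1$, we deduce from \eqref{logg} and \eqref{Delta} that
\[
\Pi(0,t)\ll\prod_{q\leq\e^{t_1}}\Big(1+\frac U{q-1}\Big)\ll\HH(U)(\e^\gamma t_1)^U.
\]
Move the contour in \eqref{defQ} to $|z|=1/U$ and insert \eqref{b0}. The residue at $-\theta_1$ is $O(1)$, so
\[
-Q_0(L)=\int_{t_1}^{t_2}\big\{\Lambda(\ell_t+\Delta(t))-\Lambda(\ell_t)\big\}\dd t+O\big(\MM(\tfrac35U)^U\big).
\]
All the arguments of $\Lambda$ lie in the interval of Lemma \ref{Lsaddle}. By convexity, the integral is at least
\[
\frac12\int_{t_1}^{t_2}E_1(t/2)\Lambda'(\ell_t)\dd t+\int_{t_1}^{t_2}\Delta_1(t)\Lambda'(\ell_t)\dd t.
\]
Since $\Lambda'$ is positive and increasing, the range $2U\leq t\leq2U+1$ shows that the first term is
\[
\gg\Lambda'(\ell_{2U})\e^{-U}/U\gg\MM(2U/\e)^U/U^2.
\]
In the second term, write $\Lambda'$ as an integral over $|z|=1/U$ and integrate first with respect to $t$. We have $|\Im\alpha|\leq2U|\vartheta|$. By Lemma \ref{Lmom} and \eqref{decay}, this term is
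\[
\ll\MM(\tfrac35U)^U\max_{|\vartheta|\leq\pi}\e^{4U|\vartheta|-c\vartheta^2U\log U}=\MM(\tfrac35U)^U\e^{o(U)}.
\]
As $2/\e>\frac35$, the first term dominates. We conclude that
\[
-Q_0(L)\geq\exp\big\{L/U+U\log U-CU\log_2U\big\}=\exp\big\{(1+o(1))\sqrt{2L\log L}\big\}.
\]
This is the second bound in \eqref{Qomega}, and Theorem \ref{T3} is proved.\qed

\end{document}
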